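\documentclass[12pt]{article}
\usepackage[top=2.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\inpr}[2]{\langle{#1,#2}\rangle}

\title{Convergence of Izumi's flows for matrices\\ and compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izumi introduced the flows $X'=[\varphi_1(|X|)-\varphi_2(|X^*|),X]$ and proved that they converge to normal matrices under smoothness or analyticity assumptions. We remove these assumptions: if $\varphi_1$ and $\varphi_2$ are continuous and increasing, and their sum is strictly increasing, then every solution converges to a normal matrix. The same conclusion holds in norm for compact operators. For matrices, we show that the distance to the limit is comparable to the distance to the set of normal matrices. When $\varphi_1+\varphi_2$ is bi-Lipschitz, we obtain an estimate that is uniform in the initial value and has the optimal exponent $1/2$.
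\end{abstract}

\section{Introduction}
Two operator equations lie behind this paper. The first is attached to the Aluthge transform $|T|^{1/2}U|T|^{1/2}$ of an operator with polar decomposition $T=U|T|$. Antezana, Pujals and Stojanoff \cite{APS} proved that its iterates converge to a normal matrix whenever $T$ is a matrix. Izumi \cite{I} showed that a version of this iteration with small steps approximates the solution of $X'=[\log|X|,X]$. The second equation, $X'=[[X^*,X],X]$, was used by Haagerup in II$_1$ factors (see \cite[Section 2]{HS}).

Izumi placed both equations in the family
\begin{equation}\label{ODE}
X'(t)=[\varphi(X(t)),X(t)],\quad X(0)=T,\qquad \varphi(X)=\varphi_1(|X|)-\varphi_2(|X^*|).
\end{equation}
Here $\varphi_1,\varphi_2$ are real functions on an interval $[a,b]\subset[0,\infty)$, subject to the following condition.
\begin{itemize}
\item[(C0)] Both functions are continuous and increasing (in the weak sense), and $\psi=\varphi_1+\varphi_2$ is strictly increasing.
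\end{itemize}
For Lipschitz $\varphi_i$ and an $n$-by-$n$ matrix $T$, he proved that the solution approaches the set of normal matrices \cite[Theorem 3.2]{I}. To prove convergence to a single matrix, he assumed that the $\varphi_i$ are of class $C^1$ with $\psi'>0$ away from $0$, together with one of the following:
\begin{itemize}
\item $T$ is diagonalizable \cite[Theorem 3.7]{I};
\item the functions $\varphi_i(\sqrt{x})$ are of class $C^{n-1}$, or extend holomorphically and satisfy an integrability condition \cite[Theorems 3.10, 3.11]{I};
\item the $\varphi_i$ have further derivatives and the Jordan form of $T$ at $0$ is restricted \cite[Theorem 3.13]{I}.
\end{itemize}
Apart from special results for $n\le3$, the remaining cases were left open, among them $\varphi(X)=|X|$ with $n=4$. No general convergence theorem was obtained in infinite dimensions.

Our main result is that (C0) alone suffices. \textit{If $T$ is a matrix, or more generally a compact operator, then every solution of Eq.(\ref{ODE}) on $[0,\infty)$ converges in norm to a normal operator $X_\infty$} (Theorem \ref{main}). For pairs of continuous increasing functions, this is the exact range of validity (Remark \ref{necessity}). For matrices we also determine the order of convergence:
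\[n^{-1/2}\nu(X(t))\le\|X(t)-X_\infty\|_2\le C\nu(X(t)),\]
where $\nu$ is Henrici's departure from normality (Theorem \ref{rate}). The constant depends on the moduli of the eigenvalues. If $\psi$ is bi-Lipschitz, a bound with $\nu^{1/2}$ in place of $\nu$ holds uniformly in $T$, and this exponent cannot be improved (Theorem \ref{uniform} and Example \ref{sharp}).

The proofs in \cite{I} triangularize the solution and expand $\varphi$ about the diagonal part, which is where smoothness enters. We work with the singular value decomposition and never differentiate $\varphi$. Every product $s_1\cdots s_l$ of singular values turns out to be a Lyapunov function. The curve $X(t)$ may have infinite length, but suitable truncations of its polar part have finite length, and this is enough.

Several of the tools are borrowed. The passage from dissipation to finite length is that of \L ojasiewicz \cite{Lo}, and the lower bound on the dissipation rests on a resolvent estimate of Davies and Simon \cite{DS}. Exterior powers were applied to the Aluthge iteration by Ando \cite{An}, and to its continuous version in \cite[Remark 2.10]{I}. For the discrete iteration of a compact operator, Stankovi\'c \cite{St} proved convergence of the singular values, and norm convergence is announced by Bala \cite{Ba}. Our argument does not depend on these results for the discrete iteration.

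Section 2 contains two differential inequalities, one for the singular values and one for the polar part. Section 3 proves the main theorem. Section 4 treats rates of convergence for matrices, and Section 5 treats convergence in normed ideals. A lemma on contractions is proved in the Appendix.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms, $r(\cdot)$ for the spectral radius, and $X^{\wedge l}$ for the $l$-th exterior power. The set of $n$-by-$n$ matrices with all singular values in $[a,b]$ is denoted by $\M_n[a,b]$. The constant $C$ may change from line to line.

\section{Basic properties of the solutions}
From now on, $\varphi$ satisfies (C0) and $T$ is a compact operator on a separable Hilbert space $H$, possibly of finite dimension. A \textit{solution} is a norm $C^1$ curve $X(t)$ satisfying Eq.(\ref{ODE}), with the spectra of $|X(t)|$ and $|X(t)^*|$ in $[a,b]$. Uniqueness is not assumed. We extend $\varphi_1,\varphi_2$ to $[0,\infty)$, preserving (C0), and subtract constants so that $\varphi_1(0)=\varphi_2(0)=0$. This does not affect the equation.

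The solution $W$ of the linear equation $W'=\varphi(X)W$, $W(0)=I$, is invertible, and $(W^{-1}XW)'=0$. Thus $X(t)$ is similar to $T$, as in \cite[Proposition 2.9]{I}. In particular, it is compact and has the same rank and eigenvalues as $T$. We list the eigenvalues with algebraic multiplicity so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$, and we let $s_1\ge s_2\ge\cdots$ be the singular values of $X=X(t)$. Both lists are continued by zeros if necessary. The variable $t$ is often suppressed.

Write $X=\sum_i s_i\inpr{\cdot}{v_i}w_i$ with orthonormal systems $\{v_i\}$ and $\{w_i\}$. For $l\ge1$, put
\[p_l=s_1\cdots s_l,\quad g_l=s_l-s_{l+1},\quad \kappa_l^{(i)}=\varphi_i(s_l)-\varphi_i(s_{l+1}),\quad \kappa_l=\kappa^{(1)}_l+\kappa^{(2)}_l.\]
When $g_l>0$, the following do not depend on the choice of the two systems:
\[V_l=\sum_{i\le l}\inpr{\cdot}{v_i}w_i,\quad P_l=V_l^*V_l,\quad Q_l=V_lV_l^*,\quad \delta_l=\|P_l-Q_l\|_2.\]
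Note that $\delta_l^2=2(l-\Tr P_lQ_l)$. When $g_l=0$, we put $\delta_l=0$ and omit the terms containing $V_l,P_l,Q_l$ from all sums. Summation by parts gives the norm convergent expansions
\begin{equation}\label{expansion}
X=\sum_l g_lV_l,\qquad \varphi_i(|X|)=\sum_l\kappa^{(i)}_lP_l,\qquad \varphi_i(|X^*|)=\sum_l\kappa^{(i)}_lQ_l,
\end{equation}
and likewise $|X|=\sum_l g_lP_l$ and $|X^*|=\sum_l g_lQ_l$. Since $X\varphi_i(|X|)=\varphi_i(|X^*|)X$, Eq.(\ref{ODE}) can be written as
\begin{equation}\label{twosided}
X'=A_1X-XA_2,\qquad A_i=\varphi_i(|X|)-\varphi_i(|X^*|).
\end{equation}

\begin{lemma}\label{dissipation}
For $l\le\rank T$, the function $\log p_l$ is locally Lipschitz in $t$, and
\[(\log p_l)'\le-\tfrac12\kappa_l\delta_l^2\quad\text{almost everywhere.}\]
\end{lemma}

\begin{proof}
The first assertion holds because singular values are Lipschitz functions of the operator and $p_l>0$. Fix a point $t$ where $p_l$ is differentiable, and choose $v_i,w_i$ for $X(t)$. Let $P$ and $Q$ project onto the spans of $v_1,\dots,v_l$ and $w_1,\dots,w_l$, respectively. The function
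\[D(\tau)=\bigl|\det(\inpr{X(\tau)v_j}{w_i})_{i,j\le l}\bigr|\]
is at most $p_l(\tau)$, with equality at $\tau=t$. The two functions therefore have the same logarithmic derivative at $t$. By Eq.(\ref{twosided}) and Eq.(\ref{expansion}), it equals
\begin{align*}
\Tr A_1Q-\Tr A_2P&=\sum_j\kappa^{(1)}_j\bigl(\Tr P_jQ-\min\{j,l\}\bigr)\\
&\quad+\sum_j\kappa^{(2)}_j\bigl(\Tr Q_jP-\min\{j,l\}\bigr).
\end{align*}
No term is positive, and the terms with $j=l$ add up to $-\kappa_l\delta_l^2/2$.
\end{proof}

The first part of the next corollary answers \cite[Question 2.11]{I}.

\begin{cor}\label{existence}
Let $T\in\M_n[a,b]$. Every unitarily invariant norm is decreasing along every solution. Moreover, a solution on $[0,\infty)$ exists.
\end{cor}

\begin{proof}
All the $p_l$ are decreasing. As log-majorization implies weak majorization, the first assertion follows from Ky Fan's dominance theorem (see \cite[Chapters II and IV]{Bh}). Peano's theorem gives a local solution for the extended pair $\varphi$. Along it $s_1$ is decreasing. If $a>0$, then $s_n=|\det T|/p_{n-1}$ is increasing. Hence the solution stays in the compact set $\M_n[a,b]$ and continues for all $t\ge0$.
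\end{proof}

In infinite dimensions, solutions are supplied by \cite[Theorem 4.6]{I}. That theorem covers, for example, Haagerup's equation with any compact $T$, and any Lipschitz pair with $T$ in a Schatten class $1<p<\infty$ and $\|T\|<b$.

We next estimate the speed of $V_m$.

\begin{lemma}\label{speed}
On an interval where $g_m>0$, the curve $V_m$ is of class $C^1$, and
\[\|V_m'\|_2\le\frac{6s_1}{g_m^2}\sum_{j,l}g_j\kappa_l\,d_{jl}.\]
Here, for each pair $(j,l)$ with $g_jg_l>0$, we may choose $d_{jl}$ to be either
\begin{itemize}
\item[$(a)$] $\delta_k$, for any $k$ with $g_k>0$ and $\min\{j,l\}\le k\le\max\{j,l\}$, or
\item[$(b)$] $\delta_m$, provided that $j,l\ge m$.
\end{itemize}
\end{lemma}

\begin{proof}
Locally in $t$, we have $V:=V_m=X\chi(X^*X)$, where $\chi(z)=z^{-1/2}$ near $[s_m^2,s_1^2]$ and $\chi=0$ near $[0,s_{m+1}^2]$. By the holomorphic functional calculus, $V$ is of class $C^1$.

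Fix $t$. After replacing $X$ by the solution $X\oplus0$ on $H\oplus\ell^2$, we can complete $\{v_i\}$ and $\{w_i\}$ to orthonormal bases with a common index set, putting $s_i=0$ for the new indices. Let $f_i=1$ for $i\in\{1,\dots,m\}$ and $f_i=0$ otherwise. Set
\[\xi_{ij}=\inpr{X'v_j}{w_i},\quad\omega_{ij}=\inpr{V'v_j}{w_i},\quad\alpha_{ij}=\inpr{A_1w_j}{w_i},\quad\beta_{ij}=\inpr{A_2v_j}{v_i}.\]
The matrices $\alpha$ and $\beta$ are Hermitian, and $\xi_{ij}=s_j\alpha_{ij}-s_i\beta_{ij}$. Differentiating $V^*X=X^*V$ and $XV^*=VX^*$ gives
\[s_i\omega_{ij}-s_j\overline{\omega_{ji}}=f_i\xi_{ij}-f_j\overline{\xi_{ji}},\qquad s_j\omega_{ij}-s_i\overline{\omega_{ji}}=f_j\xi_{ij}-f_i\overline{\xi_{ji}}.\]
The sum and the difference of these identities are
\begin{align*}
(s_i+s_j)(\omega_{ij}-\overline{\omega_{ji}})&=(f_i+f_j)(s_j-s_i)(\alpha_{ij}+\beta_{ij}),\\
(s_i-s_j)(\omega_{ij}+\overline{\omega_{ji}})&=(f_i-f_j)(s_i+s_j)(\alpha_{ij}-\beta_{ij}).
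\end{align*}
Differentiating $VV^*V=V$ shows that $\omega_{ij}=0$ if $f_i=f_j=0$, and that $\omega_{ij}+\overline{\omega_{ji}}=0$ if $f_i=f_j=1$. In the latter case $s_i+s_j\ge2g_m$, while $|s_i-s_j|\ge g_m$ if $f_i\ne f_j$. Thus in all cases
\[|\omega_{ij}|\le\frac{2s_1}{g_m^2}\max\{f_i,f_j\}\,|s_i-s_j|\,(|\alpha_{ij}|+|\beta_{ij}|).\]
Now $(s_j-s_i)\alpha_{ij}$ and $(s_j-s_i)\beta_{ij}$ are the matrix entries of $[A_1,|X^*|]$ and $[A_2,|X|]$ in the respective bases, and their moduli are symmetric in $i,j$. It follows that
\begin{align*}
\|V'\|_2&\le\frac{3s_1}{g_m^2}\Bigl(\bigl\|Q_m[\varphi_1(|X|),|X^*|]\bigr\|_2+\bigl\|P_m[\varphi_2(|X^*|),|X|]\bigr\|_2\Bigr)\\
&\le\frac{3s_1}{g_m^2}\sum_{j,l}g_j\Bigl(\kappa^{(1)}_l\|Q_m[P_l,Q_j]\|_2+\kappa^{(2)}_l\|P_m[Q_l,P_j]\|_2\Bigr).
\end{align*}

By symmetry, it remains to show that $\|Q_m[P_l,Q_j]\|_2\le2d_{jl}$. If $l\le k\le j$, then
\[\|[P_l,Q_j]\|_2\le2\|(I-Q_j)P_l\|_2=2\|(I-Q_j)(P_k-Q_k)P_l\|_2\le2\delta_k.\]
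The case $j\le k\le l$ follows by exchanging the roles of $P$ and $Q$. If $j,l\ge m$, then $Q_m[P_l,Q_j]=(Q_m-P_m)(I-P_l)(I-Q_j)$, whose Hilbert--Schmidt norm is at most $\delta_m$.
\end{proof}

\section{The convergence theorem}
In the rest of the paper, $X(t)$ is a solution on $[0,\infty)$. For $l\le\rank T$, set
\[Y_l=X^{\wedge l}/p_l,\qquad\eta_l=1-|\lambda_1\cdots\lambda_l|/p_l.\]
We use two standard facts (see \cite[Section 1.5]{Si} and \cite[Section 2]{St}). The singular values of $X^{\wedge l}$ are the products $\prod_{i\in J}s_i$ over the sets $J$ of $l$ indices, and $r(X^{\wedge l})=|\lambda_1\cdots\lambda_l|$. Hence
\[\|Y_l\|=1,\qquad s_2(Y_l)=s_{l+1}/s_l,\qquad 1-r(Y_l)=\eta_l\ge0.\]
Suppose that $g_l>0$, and let $v=v_1\wedge\cdots\wedge v_l$, so that $Y_lv=w_1\wedge\cdots\wedge w_l$. If $c_1,\dots,c_l$ are the singular values of $(\inpr{w_j}{v_i})_{i,j\le l}$, then
\[|\inpr{Y_lv}{v}|^2=\prod_ic_i^2\ge1-\sum_i(1-c_i^2)=1-\delta_l^2/2.\]
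Therefore Lemma \ref{contraction} applies to $Y_l$ with $\delta=\delta_l$. Its first part gives
\begin{equation}\label{gapbound}
\eta_l\le9(s_l\delta_l/g_l)^2\qquad(g_l>0),
\end{equation}
the inequality being trivial when $\delta_l>g_l/(3s_l)$.

\begin{proposition}\label{singular}
For every $i$, we have $s_i(t)\to|\lambda_i|$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Each $p_l$ is decreasing. By induction, $s_l=p_l/p_{l-1}$ converges as long as the previous limits are positive, and once a limit is $0$ so are all later ones. Denote the limits by $s_l^\infty$. Since
\begin{equation}\label{tail}
s_l(t)\le\mu_l:=p_l(0)^{1/l}\quad(t\ge0),\qquad\lim_{l\to\infty}\mu_l=0,
\end{equation}
we have $s_l^\infty\to0$.

Suppose that $s_m^\infty>s_{m+1}^\infty$. Then $p_m$, $g_m$ and $\kappa_m$ have positive limits, so Lemma \ref{dissipation} implies $\liminf_{t\to\infty}\delta_m=0$. By Eq.(\ref{gapbound}),
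\begin{equation}\label{products}
s_1^\infty\cdots s_m^\infty=|\lambda_1\cdots\lambda_m|.
\end{equation}
This also holds for $m=0$. Whenever it holds with both sides positive, the inequality $|\lambda_1\cdots\lambda_{m+1}|\le p_{m+1}$ yields $|\lambda_{m+1}|\le s^\infty_{m+1}$. If $s^\infty_{m+1}=0$, all the remaining terms of both sequences vanish. Otherwise, let $m'>m$ be the next index with $s^\infty_{m'}>s^\infty_{m'+1}$. Then $|\lambda_i|\le s_i^\infty$ for $m<i\le m'$, and Eq.(\ref{products}) for $m$ and $m'$ forces equality. The assertion follows by induction, starting from $m=0$.
\end{proof}

We put
\[\gamma_l=|\lambda_l|-|\lambda_{l+1}|,\qquad G=\{l\ge1;\;\gamma_l>0\},\qquad G_m=G\cap\{1,\dots,m\}.\]
Let $E_0=0$, and for $\lambda_l\ne0$ let
\[E_l=\log\frac{p_l}{|\lambda_1\cdots\lambda_l|}=-\log(1-\eta_l)\ge0.\]
Then $E_l\le2\eta_l$ whenever $\eta_l\le1/2$. Lemma \ref{dissipation} gives
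\begin{equation}\label{energy}
E_l'\le-\tfrac12\kappa_l\delta_l^2,\qquad\int_t^\infty\kappa_l\delta_l^2\,d\tau\le2E_l(t).
\end{equation}

If $l\notin G$, then $\kappa_l\to0$, and (C0) says nothing about how fast. Part (2) of the next lemma makes such information unnecessary.

\begin{lemma}\label{lower}
Let $m\in G$. There exist $C>0$ and $0<\varepsilon\le\min_{k\in G_m}\gamma_k/4$, depending only on $m$ and $|\lambda_1|,\dots,|\lambda_{m+1}|$, such that the following hold whenever
\begin{equation}\label{close}
\bigl|s_i-|\lambda_i|\bigr|\le\varepsilon\qquad(1\le i\le m+1).
\end{equation}
\begin{itemize}
\item[$(1)$] $E_k\le C\delta_k^2$ for $k\in G_m$.
\item[$(2)$] If $k<k'$ are consecutive elements of $G_m\cup\{0\}$, if $j$ and $l$ lie strictly between them, and if $g_l>0$, then $g_j\le C\delta_l$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\varepsilon$, we have $\eta_i\le1/2$ for $i\le m$, and $g_k\ge\gamma_k/2$ for $k\in G_m$. Thus (1) follows from Eq.(\ref{gapbound}).

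For (2), we first prove that $E_l\le C\delta_l$. There are $N=\binom{k'-k}{l-k}$ sets $J$ of $l$ indices with $\{1,\dots,k\}\subset J\subset\{1,\dots,k'\}$. Any other set of $l$ indices either omits an index $\le k$ and contains one $>l$, or contains an index $>k'$ and omits one $\le l$. Exchanging these two indices shows that
\[s_{N+1}(Y_l)\le q_0:=\max\{s_{k+1}/s_k,\;s_{k'+1}/s_{k'}\},\]
where the first ratio is absent if $k=0$.

Consider the $l$-th exterior power of the spectral subspace of $X$ for $\lambda_1,\dots,\lambda_{k'}$. It is invariant under $Y_l$, and the $N$ sets $J$ above give $N$ eigenvalues $p_l^{-1}\prod_{i\in J}\lambda_i$ of modulus $r=1-\eta_l$. Let $\cM$ be the corresponding $N$-dimensional invariant subspace, with an orthonormal basis $u_1,\dots,u_N$. For a unit vector $x\perp\cM$,
\[r^N\dist(Y_lx,\cM)=\|Y_l^{\wedge(N+1)}(u_1\wedge\cdots\wedge u_N\wedge x)\|\le s_{N+1}(Y_l)\le q_0.\]
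As $\varepsilon\to0$, we have $r\to1$, while $q_0$ stays away from $1$. So for small $\varepsilon$, the compression of $Y_l$ to $\cM^\perp$ has norm at most a fixed $q<1$. Lemma \ref{contraction}(2) now gives $E_l\le2\eta_l\le C\delta_l$.

The differences $E_i-E_{i-1}=\log(s_i/|\lambda_{k'}|)$ are decreasing in $i$ for $k<i\le k'$. Thus $(E_i)_{k\le i\le k'}$ is a nonnegative concave sequence. Since $l$ is an interior index, it follows that $E_j\le(k'-k)E_l$. Consequently,
\[\frac{g_j}{s_j}\le\log\frac{s_j}{s_{j+1}}=2E_j-E_{j-1}-E_{j+1}\le2(k'-k)E_l\le C\delta_l.\qedhere\]
\end{proof}

\begin{theorem}\label{main}
Assume that $\varphi$ satisfies \textup{(C0)} and that $T$ is a matrix or a compact operator. Then every solution of Eq.(\ref{ODE}) on $[0,\infty)$ converges in the operator norm to a normal operator $X_\infty$. The limit has the same nonzero eigenvalues as $T$, with the same algebraic multiplicities.
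\end{theorem}

\begin{proof}
Fix $m\in G$. By Proposition \ref{singular}, Eq.(\ref{close}) holds from some time $t_0$ on. We work on $[t_0,\infty)$, with constants depending only on $\varphi$, $m$ and $|\lambda_1|,\dots,|\lambda_{m+1}|$. For $k\in G_m$, we have $g_k\ge\gamma_k/2$ and
\[\kappa_k\ge\psi(|\lambda_k|-\varepsilon)-\psi(|\lambda_{k+1}|+\varepsilon)>0.\]

We apply Lemma \ref{speed}. If $j,l\ge m$, or if an element of $G_m$ lies in the closed interval between $j$ and $l$, we can choose $d_{jl}=\delta_k$ with $k\in G_m$. The total weight of these pairs is at most $\sum_{j,l}g_j\kappa_l=s_1\psi(s_1)$. For each of the finitely many other pairs, $j$ and $l$ lie strictly between two consecutive elements of $G_m\cup\{0\}$. We then choose $d_{jl}=\delta_l$, and Lemma \ref{lower}(2) gives $g_j\kappa_l\delta_l\le C\kappa_l\delta_l^2$. Hence
\[\|V_m'\|_2\le C\Bigl(\sum_{k\in G_m}\delta_k+\sum_{l<m}\kappa_l\delta_l^2\Bigr).\]

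The second sum is integrable by Eq.(\ref{energy}). For $k\in G_m$, Lemma \ref{lower}(1) and Eq.(\ref{energy}) show that
\[\delta_k\le C\frac{\kappa_k\delta_k^2}{\sqrt{E_k}}\le-C\bigl(\sqrt{E_k}\bigr)'\]
almost everywhere, as long as $E_k>0$. If $E_k$ reaches $0$, then $\delta_k=0$ from that time on, by Eq.(\ref{energy}). In either case $\int_t^\infty\delta_k\,d\tau\le C\sqrt{E_k(t)}$. We obtain
\begin{equation}\label{length}
\int_t^\infty\|V_m'\|_2\,d\tau\le C\Bigl(\sum_{k\in G_m}\sqrt{E_k(t)}+\sum_{l<m}E_l(t)\Bigr)\qquad(t\ge t_0).
\end{equation}
Thus $V_m(t)$ has a limit $V_m(\infty)$. The function $\delta_m$ is then convergent as well as integrable, so $\delta_m\to0$.

In the expansion $X=\sum_lg_lV_l$, each coefficient $g_l$ tends to $\gamma_l$. The sum over $l\ge K$ has norm at most $s_K\le\mu_K$ for all $t$, by Eq.(\ref{tail}). Therefore
\[X(t)\to X_\infty=\sum_{m\in G}\gamma_mV_m(\infty)\]
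in norm. The same reasoning applied to
\begin{equation}\label{selfcomm}
[X^*,X]=\sum_l(s_l^2-s_{l+1}^2)(P_l-Q_l)
\end{equation}
shows that $[X^*,X]\to0$, so $X_\infty$ is normal. The last assertion follows from the continuity of Riesz idempotents.
\end{proof}

The following settles the compact case of \cite[Question 4.14]{I}, and the case of Volterra operators raised in \cite[Question 4.16]{I}.

\begin{cor}
If $T$ is compact, then $\|X(t)\|$ decreases to $r(T)$. In particular, $\|X(t)\|\to0$ if $T$ is compact and quasi-nilpotent.
\end{cor}

\begin{remark}\label{necessity}
Suppose that $\varphi_1$ and $\varphi_2$ are increasing but their sum is not strictly increasing. Then both are constant on some interval of positive length, and every matrix with singular values in that interval is stationary. For $n\ge2$, this includes non-normal matrices. So strict monotonicity cannot be dropped from Theorem \ref{main}.
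\end{remark}

\section{Rates of convergence in the matrix case}
In this section $T\in\M_n[a,b]$. Henrici's departure from normality is
\[\nu(X)=\Bigl(\|X\|_2^2-\sum_i|\lambda_i|^2\Bigr)^{1/2}.\]
It equals the Hilbert--Schmidt norm of the strictly upper triangular part of any Schur form of $X$. Along a solution it decreases to $0$, by Corollary \ref{existence} and Proposition \ref{singular}. We use the inequalities of L\'aszl\'o \cite{La} and Henrici \cite{He}:
\begin{equation}\label{classical}
\nu(X)\le\sqrt n\,\|X-Z\|_2\quad(Z\text{ normal}),\qquad\nu(X)^4\le\frac{n^3-n}{12}\|[X^*,X]\|_2^2.
\end{equation}
We also need, with $\nu=\nu(X)$ and $\lambda_l\neq0$,
\begin{equation}\label{nubounds}
\bigl|s_i-|\lambda_i|\bigr|\le\nu,\qquad|\lambda_l|E_l\le n\nu,\qquad2\gamma_l|\lambda_l|E_l\le\nu^2.
\end{equation}
The first follows by comparing a Schur form with its diagonal. The second follows from the first and $\log x\le x-1$. For the third, summation by parts gives
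\[\nu^2\ge\sum_{\lambda_i\ne0}2|\lambda_i|^2\log\frac{s_i}{|\lambda_i|}=2\sum_{\lambda_l\ne0}(|\lambda_l|^2-|\lambda_{l+1}|^2)E_l,\]
and every term on the right is nonnegative.

\begin{theorem}\label{rate}
Assume \textup{(C0)}. There is a constant $C$, depending only on $\varphi$, $n$ and $|\lambda_1|,\dots,|\lambda_n|$, such that
\[n^{-1/2}\nu(X(t))\le\|X(t)-X_\infty\|_2\le C\nu(X(t))\qquad(t\ge0).\]
\end{theorem}

\begin{proof}
The lower bound is contained in Eq.(\ref{classical}). Choose $\varepsilon>0$ so that Lemma \ref{lower} applies to every $m\in G$, and put $\nu=\nu(X(t))$. If $\nu>\varepsilon$, the upper bound follows from $\|X(t)-X_\infty\|_2\le2b\sqrt n$. Otherwise Eq.(\ref{close}) holds from time $t$ on. Then Eq.(\ref{length}) and Eq.(\ref{nubounds}) give $\|V_m(t)-V_m(\infty)\|_2\le C\nu$ for $m\in G$. Since $|g_l(t)-\gamma_l|\le2\nu$, the result follows from
\[X(t)-X_\infty=\sum_l(g_l(t)-\gamma_l)V_l(t)+\sum_{m\in G}\gamma_m(V_m(t)-V_m(\infty)).\qedhere\]
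\end{proof}

The second part of the next corollary contains \cite[Theorem 3.7]{I}.

\begin{cor}\label{powerrate}
Suppose that, for some $c>0$, the function $\psi(x)-cx^2$ is increasing on a neighborhood in $[a,b]$ of each $|\lambda_i|$, $1\le i\le n$. Then $\|X(t)-X_\infty\|_2=O(t^{-1/2})$. If $T$ is diagonalizable, the assumption is needed only for the nonzero $\lambda_i$, and the convergence is exponential.
\end{cor}

\begin{proof}
There is $c'>0$ such that $\kappa_l\ge c'(s_l^2-s_{l+1}^2)$ for all $l\le\rank T$ and all large $t$. For $l\in G$ this holds because $\kappa_l$ has a positive limit, and for $l\notin G$ it follows from the assumption. If $T$ is diagonalizable, only nonzero $\lambda_l$ occur here. By Lemma \ref{dissipation} and Eq.(\ref{selfcomm}),
\[(\nu^2)'=2\sum_{l\le\rank T}(s_l^2-s_{l+1}^2)(\log p_l)'\le-c'\sum_l(s_l^2-s_{l+1}^2)^2\delta_l^2\le-\frac{c'}{n}\|[X^*,X]\|_2^2.\]
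Henrici's inequality yields $\nu=O(t^{-1/2})$.

If $T$ is diagonalizable, take a Schur form $(x_{ij})$ of $X$ in which equal eigenvalues are adjacent. Each diagonal block belonging to a single eigenvalue is diagonalizable, and hence scalar. So $x_{ij}=0$ for $i<j$ with $x_{ii}=x_{jj}$. For $i<j$ we also have
\[[X^*,X]_{ij}=(\overline{x_{ii}}-\overline{x_{jj}})x_{ij}+O(\nu^2).\]
Thus $\nu\le C\|[X^*,X]\|_2$ for large $t$, and $\nu$ decays exponentially. Theorem \ref{rate} completes the proof in both cases.
\end{proof}

We now look for a bound that does not depend on the eigenvalues. The hypothesis below holds for $\varphi(X)=|X|$ on every $\M_n[0,b]$, and for $\varphi(X)=\log|X|$ on every $\M_n[a,b]$ with $a>0$. It makes $\varphi_1$ and $\varphi_2$ Lipschitz, so the solution is unique \cite[Theorem 2.7]{I} and depends continuously on $T$.

\begin{theorem}\label{uniform}
In addition to \textup{(C0)}, assume that $c(y-x)\le\psi(y)-\psi(x)\le L(y-x)$ for $a\le x\le y\le b$, where $c>0$. Then
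\[\|X(t)-X_\infty\|_2\le C_n\frac Lc\sqrt{\|X(t)\|\,\nu(X(t))},\]
where $C_n$ depends only on $n$. The convergence is uniform in $T\in\M_n[a,b]$, and $T\mapsto X_\infty$ is a continuous retraction of $\M_n[a,b]$ onto its normal elements.
\end{theorem}

\begin{proof}
We may assume that $t=0$, that $\nu_0=\nu(T)>0$, and that the extension of $\psi$ satisfies the same two bounds. In this proof $C$ depends only on $n$. Lemma \ref{contraction}(2), applied with $\cM$ the whole space, gives the first of the inequalities
\begin{equation}\label{matrixbounds}
\eta_l\le C\delta_l,\qquad\eta_lg_l\le Cs_l\delta_l^2\qquad(g_l>0).
\end{equation}
The second follows from Lemma \ref{contraction}(1) if $3\delta_l\le g_l/s_l$, and from the first otherwise.

We claim that
\begin{equation}\label{claim}
\int_0^\infty g_l^2\delta_l\,dt\le C\nu_0/c\qquad(l\le\rank T).
\end{equation}
Let $t_1\in[0,\infty]$ be the first time at which the decreasing function $\eta_l$ is at most $1/2$. Before $t_1$, Eq.(\ref{matrixbounds}) gives $g_l^2\delta_l\le Cg_l^2\delta_l^2$. Moreover,
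\[\frac{d}{dt}\|X\|_1=\sum_{j\le\rank T}g_j(\log p_j)'\le-\frac c2g_l^2\delta_l^2,\]
and $\|X\|_1$ decreases by at most $n\nu_0$ in total, by Eq.(\ref{nubounds}). This bounds the integral over $[0,t_1)$.

If $t_1<\infty$, then $\lambda_l\ne0$, and $E_l\le2\eta_l\le1$ after $t_1$. By Eq.(\ref{nubounds}), we have $g_ls_l\le B:=(\gamma_l+2\nu_0)(|\lambda_l|+\nu_0)$. As long as $E_l>0$, Eq.(\ref{matrixbounds}) and Eq.(\ref{energy}) imply
\[g_l^2\delta_l\le C\sqrt B\,\frac{g_l\delta_l^2}{\sqrt{E_l}}\le-\frac Cc\sqrt B\,\bigl(\sqrt{E_l}\bigr)'.\]
The integrand vanishes once $E_l=0$. Finally, Eq.(\ref{nubounds}) shows that
\[BE_l(t_1)\le\bigl(\gamma_l|\lambda_l|+3\nu_0|\lambda_l|+2\nu_0^2\bigr)E_l(t_1)\le C\nu_0^2,\]
which proves Eq.(\ref{claim}).

In Lemma \ref{speed}, choose $d_{jl}=\delta_k$, where $k\in\{j,l\}$ maximizes $g_k$. Then
\[g_m^2\|V_m'\|_2\le CL\|T\|\sum_kg_k^2\delta_k.\]
Put $\rho=\sqrt{\|T\|\nu_0}$, so that $\nu_0\le n^{1/4}\rho$. If $\gamma_m\ge4n^{1/4}\rho$, then $g_m\ge\gamma_m/2$ for all $t$, and Eq.(\ref{claim}) yields
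\[\gamma_m\|V_m(0)-V_m(\infty)\|_2\le C\frac Lc\frac{\rho^2}{\gamma_m}\le C\frac Lc\rho.\]
For every other $m$, both $\gamma_m$ and $g_m(0)$ are at most $C\rho$. Also $|g_m(0)-\gamma_m|\le2\nu_0$ for all $m$. Comparing $T=\sum_mg_m(0)V_m(0)$ with $X_\infty=\sum_{m\in G}\gamma_mV_m(\infty)$ proves the estimate.

The continuous functions $T\mapsto\nu(X(t))$ decrease to $0$ on the compact set $\M_n[a,b]$, and they do so uniformly by Dini's theorem. The remaining assertions follow.
\end{proof}

\begin{example}\label{sharp}
Let $\varphi$ be as in Theorem \ref{uniform}, with $\varphi_2=0$ and $a<1<b$. Following \cite[Example 3.8]{I}, consider
\[X=R_\theta\begin{pmatrix}1+\epsilon&y\\0&1\end{pmatrix}R_{-\theta},\]
where $R_\theta$ is the rotation by $\theta$, and $\epsilon\ge0$ and $y>0$ are small. For $2$-by-$2$ matrices, $\varphi_1(|X|)$ differs by a scalar from $hX^*X$, where $h=\kappa_1/(s_1^2-s_2^2)$. Here $h$ is bounded above and away from $0$. Eq.(\ref{ODE}) becomes
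\[\theta'=h(1+\epsilon)y,\qquad y'=-h(\epsilon^2+y^2)y.\]
Take $\epsilon>0$, $\theta(0)=0$ and $y(0)=\epsilon^2$. Then
\[\theta(\infty)=\int_0^{\epsilon^2}\frac{1+\epsilon}{\epsilon^2+y^2}\,dy\to1\qquad(\epsilon\to0).\]
Thus $\|T-X_\infty\|_2\sim\sqrt2\,\epsilon\sin1$, whereas $\nu(T)=\epsilon^2$. The exponent $1/2$ in Theorem \ref{uniform} is therefore optimal, and the constant in Theorem \ref{rate} must depend on the eigenvalues.

For $\epsilon=0$, the function $y$ is comparable to $t^{-1/2}$ for large $t$, so the first rate in Corollary \ref{powerrate} is also optimal. In this case $\|X'\|\ge\theta'y=-y'/y$, and the curve $X(t)$ has infinite length.
\end{example}

\section{The case of normed ideals}
Let $\cJ$ be a symmetrically normed ideal of operators on $H$, with norm equal to the operator norm on rank one operators. Let $\cJ^{(0)}$ be the closure in $\cJ$ of the finite rank operators (see \cite{Si}). For a sequence $x$, we write $\|x\|_\cJ$ for the norm of the associated diagonal operator.

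\begin{theorem}\label{ideal}
Assume \textup{(C0)} and $T\in\cJ^{(0)}$. Then $X_\infty\in\cJ^{(0)}$ and $\|X(t)-X_\infty\|_\cJ\to0$. In particular, if $\|T\|_p<\infty$ with $1\le p<\infty$, the convergence takes place in the Schatten $p$-norm.
\end{theorem}

\begin{proof}
We first show that the sequence $\mu_l$ of Eq.(\ref{tail}) has small tails. This is the geometric stability of normed ideals (cf.\ \cite{Ka}), and we follow a classical proof of Carleman's inequality. Since $\int_0^1\log u\,du=-1$, Jensen's inequality gives
\[\mu_l=\exp\int_0^1\log s_{\lceil ul\rceil}(T)\,du\le e\int_0^1u\,s_{\lceil ul\rceil}(T)\,du.\]
For fixed $u$, the map $l\mapsto\lceil ul\rceil$ takes each value at most $2/u$ times. The triangle inequality and dominated convergence therefore yield
\[b_K:=\sup_{K'>K}\|(\mu_l)_{K<l\le K'}\|_\cJ\le2e\int_0^1\|(s_i(T))_{i>uK}\|_\cJ\,du\to0\qquad(K\to\infty).\]

Let $Z=X(t)-X(t')$. It belongs to $\cJ^{(0)}$, because every $X(t)$ is similar to $T$. We have $s_{2l}(Z)\le s_{2l-1}(Z)\le s_l(t)+s_l(t')\le2\mu_l$, and hence
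\[\|Z\|_\cJ\le2K\|Z\|+4b_K\]
for every $K$. By Theorem \ref{main}, $X(t)$ is Cauchy in $\cJ^{(0)}$ as $t\to\infty$, and its limit is $X_\infty$.
\end{proof}

\section{Conclusion}
For matrices, the monotonicity condition (C0) used to define Izumi's flows already forces every solution to converge to a normal matrix, at the same order as its departure from normality tends to zero. The convergence theorem extends to compact operators and to separable normed ideals.

Some problems are not settled here. We do not know whether $X_\infty$ depends continuously on $T$ for every Lipschitz pair satisfying (C0). We have not proved that solutions exist for compact $T$ in infinite dimensions under (C0) alone. For general bounded operators, convergence can fail \cite[Example 4.9 and Proposition 4.12]{I}. An intermediate case that our proof does not reach is a compact perturbation of a nonzero scalar, where infinitely many singular values may cluster at a positive number.

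\appendix
\section{Appendix}
The following lemma shows that a contraction which nearly preserves the line through a norming vector has an eigenvalue near the unit circle. The resolvent bound on $\cM$ in the proof of (2) is a weak form of the theorem of Davies and Simon \cite{DS}, and we reproduce their positivity argument.

\begin{lemma}\label{contraction}
Let $Y$ be a compact operator with $\|Y\|=1$. Let $v$ be a unit vector with $\|Yv\|=1$ and $|\inpr{Yv}{v}|^2\ge1-\delta^2$, where $\delta\ge0$. Let $0\le q<1$.
\begin{itemize}
\item[$(1)$] If $s_2(Y)\le q$ and $\delta\le(1-q)/3$, then $1-r(Y)\le6\delta^2/(1-q)$.
\item[$(2)$] If $Y$ has an invariant subspace $\cM$ of dimension $1\le N<\infty$, and the compression of $Y$ to $\cM^\perp$ has norm at most $q$, then $1-r(Y)\le9N\delta/(1-q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\alpha=\inpr{Yv}{v}$, and note that $|\alpha|\ge1-\delta^2$.

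(1) With respect to $\C v\oplus v^\perp$, write
\[Y=\begin{pmatrix}\alpha&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix}.\]
The first row and the first column have norm at most $1$, so $\|Y_{12}\|,\|Y_{21}\|\le\delta$. Since $v$ is an eigenvector of $Y^*Y$ for its largest eigenvalue, $\|Y_{22}\|\le s_2(Y)\le q$. Let $\rho=(1-q)/3$. On the disc $|z-\alpha|\le\rho$ we have $|z|\ge1-2\rho=q+\rho$. Hence
\[z\mapsto\alpha+Y_{12}(z-Y_{22})^{-1}Y_{21}\]
maps this disc continuously into the concentric disc of radius $\delta^2/\rho\le\rho$. A fixed point $z$ exists by Brouwer's theorem. It is an eigenvalue of $Y$, and $|z|\ge1-\delta^2-\delta^2/\rho\ge1-2\delta^2/\rho$.

(2) We may assume that $r=r(Y)<1$. Choose $|\zeta|=1$ with $\overline\zeta\alpha=|\alpha|$, so that $\|(\zeta-Y)v\|^2=2-2|\alpha|\le2\delta^2$. Let $R=(I-\overline\zeta Y|_\cM)^{-1}$. As $Y|_\cM$ is a contraction, $R+R^*\ge0$. In a Schur basis, $R$ is upper triangular with $|R_{ii}|\le1/(1-r)$. For $i<j$, positivity gives
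\[|R_{ij}|=|(R+R^*)_{ij}|\le2\sqrt{|R_{ii}R_{jj}|}\le\frac{2}{1-r}.\]
Thus $\|R\|\le2N/(1-r)$. Inverting the block triangular operator $\zeta-Y$ on $\cM\oplus\cM^\perp$, we get
\[\|(\zeta-Y)^{-1}\|\le\|R\|+\frac{1+\|R\|}{1-q}\le\frac{6N}{(1-r)(1-q)}.\]
The assertion follows from $1=\|v\|\le\sqrt2\,\delta\,\|(\zeta-Y)^{-1}\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Ando, T., Aluthge transforms and the convex hull of the eigenvalues of a matrix. \textit{Linear Multilinear Algebra} \textbf{52} (2004), 281--292.

\bibitem{APS} Antezana, J.; Pujals, E. R.; Stojanoff, D., The iterated Aluthge transforms of a matrix converge. \textit{Adv. Math.} \textbf{226} (2011), 1591--1620.

\bibitem{Ba} Bala, N., The iterated Aluthge transforms of compact operators. Preprint, arXiv:2602.07916 (2026).

\bibitem{Bh} Bhatia, R., \textit{Matrix analysis.} Grad. Texts in Math. 169, Springer, New York, 1997.

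\bibitem{DS} Davies, E. B.; Simon, B., Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle. \textit{J. Approx. Theory} \textbf{141} (2006), 189--213.

\bibitem{HS} Haagerup, U.; Schultz, H., Invariant subspaces for operators in a general II$_1$-factor. \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{109} (2009), 19--111.

\bibitem{He} Henrici, P., Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices. \textit{Numer. Math.} \textbf{4} (1962), 24--40.

\bibitem{I} Izumi, M., A family of matrix flows converging to normal matrices. Preprint, arXiv:2602.11837 (2026).

\bibitem{Ka} Kalton, N. J., Spectral characterization of sums of commutators I. \textit{J. Reine Angew. Math.} \textbf{504} (1998), 115--125.

\bibitem{La} L\'aszl\'o, L., An attainable lower bound for the best normal approximation. \textit{SIAM J. Matrix Anal. Appl.} \textbf{15} (1994), 1035--1043.

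\bibitem{Lo} \L ojasiewicz, S., Sur les trajectoires du gradient d'une fonction analytique. \textit{Seminari di Geometria 1982--1983}, Univ. Bologna, 1984, 115--117.

\bibitem{Si} Simon, B., \textit{Trace ideals and their applications.} Second edition, Math. Surveys Monogr. 120, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{St} Stankovi\'c, H., Singular values of iterated Aluthge transforms of compact operators. Preprint, arXiv:2611.07728 (2026).

\end{thebibliography}
\end{document}
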